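# Optimal Monetary Policy Converges to Price Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that the optimal long-run inflation rate is zero in the nonlinear Calvo model with uncorrected market power. Existing derivations solve for a steady state of the planner's first-order conditions and study its neighbourhood. We show that an optimal plan under commitment exists, and that under every optimal plan, inflation, price dispersion, and the gap to natural output vanish geometrically. The result holds for any discount factor, any initial price dispersion, and any size of the distortion. With industry-specific labour, it holds along every history of bounded productivity shocks, however large. With a common labour market, it holds under perfect foresight, provided that the intertemporal elasticity of substitution does not exceed the elasticity across goods. The proof rests on a linear equation for the planner's multipliers, whose solution is bounded uniformly over all feasible plans. (JEL: C61, E31, E52, E61)

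## 1. Introduction

**Limitations of the zero-inflation result.** A central prescription of the New Keynesian model is that a committed central bank should aim for zero inflation in the long run. The prescription is meant to apply even when market power keeps output inefficiently low, so that inflation could be used to raise it.

The usual argument shows that the planner's first-order conditions have a constant solution with zero inflation. It does not show that an optimal plan approaches that solution, or that an optimal plan exists. The planner's problem is not a concave programme. Moreover, the planner starts without past promises, so the initial multipliers are far from their steady-state values unless the distortion is small.

Gaps of this kind can matter. Straub and Werning (2020) overturn a classic zero-capital-tax result by showing that the convergence it presumes can fail. Even concave discounted problems can have arbitrary long-run dynamics (Boldrin and Montrucchio 1986).

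**Result of this paper.** We close the gap for the Calvo model with isoelastic preferences and technology. An optimal plan exists, and every optimal plan converges geometrically to price stability. Our bound on inflation depends neither on the discount factor nor on the shock process. The price level converges too, and a dispersion-adjusted price index never falls along the way.

**Relation to previous research.** King and Wolman (1999) obtain the zero-inflation steady state with two-period prices, and Goodfriend and King (2001) relate it to principles of public finance. Schmitt-Grohé and Uribe (2010) and Woodford (2010) present the steady-state argument under the pricing assumption of Calvo (1983).

Two papers are closest to ours. Benigno and Woodford (2005) allow for a distortion of any size, but their analysis is local. Yun (2005) solves the nonlinear problem from any initial dispersion, but with a subsidy that removes the distortion. To our knowledge, no earlier convergence theorem is both global and valid with the distortion. Afrouzi et al. (2025) analyse the nonlinear distorted economy when the central bank cannot commit.

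**Cohort multipliers.** We group firms by the date at which they set their price and attach a multiplier to each cohort's pricing condition. Past multipliers then summarize past promises, as in Marcet and Marimon (2019). Given the allocation, the multipliers solve a linear equation. The allocation enters that equation only through two averaging operators, one weighted by revenue and one by labour.

We bound the solution independently of the weights. The tools are standard: backward elimination, a maximum principle, and a small-gain argument in the style of Zames (1966). Because the bound holds at every feasible plan, it delivers both existence and convergence.

## 2. The model

We present the standard cashless model, rewrite it in terms of cohort shares, and state the theorem.

### 2.1. Structure of the economy

**Time and uncertainty.** Histories form a tree in which each node has finitely many successors, and at least one. Node $t$ has date $|t|\ge0$ and predecessor $t^-$. We write $s\preceq t$ if $s$ equals or precedes $t$. The root has an artificial predecessor $o$. Without uncertainty, we identify nodes with dates and set $o=-1$.

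**Household.** Welfare is
$$W=\sum_t q_t\Big[u(Y_t)-\frac{N_t^{1+\nu}}{1+\nu}\Big],\qquad u(Y)=\frac{Y^{1-\sigma}}{1-\sigma},$$
where $\sigma>0$, $\nu\ge0$, and $u=\log$ if $\sigma=1$. The weights $q_t$ are positive and summable. The leading example is $\beta^{|t|}$ times the probability of $t$. Consumption $Y_t$ is a Dixit–Stiglitz aggregate with elasticity $\varepsilon>1$. Its price is $P_t$, and gross inflation is $\Pi_t=P_t/P_{t^-}$. The real wage is $N_t^\nu Y_t^\sigma$.

**Firms.** Producing $y$ requires $y^\chi/\zeta_t$ units of labour, where $\chi\ge1$. Productivity $\zeta_t$ is bounded and bounded away from zero. Hence $N_t=\Delta_tY_t^\chi/\zeta_t$, where $\Delta_t=\int(p_t(i)/P_t)^{-\varepsilon\chi}di$ is price dispersion. The initial value $\Delta_o\ge1$ is arbitrary.

Each period a firm keeps its price with probability $\alpha\in(0,1)$. Sales are taxed at a constant rate $\tau$, with lump-sum rebates. The distortion is
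$$\Phi=1-(1-\tau)(1-1/\varepsilon)\in[0,1).$$

**Notation.** We set
$$\rho=1-1/\varepsilon,\quad \mu=\chi/\rho,\quad \gamma=\chi(1+\nu),\quad \delta=1-\Phi,$$
$$\xi=\chi-\rho,\quad c_1=\sigma-1/\varepsilon,\quad c_2=\chi\nu.$$
Thus $\mu>1$, $\xi>0$, $\xi+c_1>0$, $1-\sigma=\rho-c_1$, and $\gamma=\chi+c_2$. We also define
$$F_t=Y_t^{1-\sigma},\quad K_t=\chi N_t^{1+\nu}/\delta,\quad f_t=q_tF_t,\quad k_t=q_tK_t.$$
Flow utility is $w_t=u(Y_t)-\delta K_t/\gamma$. Natural output $Y_t^n$ solves $K_t=F_t$ when $\Delta_t=1$, so
$$K_t/F_t=\Delta_t^{1+\nu}(Y_t/Y^n_t)^{\gamma+\sigma-1}.\tag{1}$$

### 2.2. Equilibrium

**Pricing.** Cohort $s$ consists of the firms whose price was last set at node $s$. Cohort $o$ holds the initial prices. The reset price $p_s$ maximizes profit if and only if
$$\sum_{t\succeq s}\alpha^{|t|-|s|}\big[(p_s/P_t)^{1-\varepsilon}f_t-(p_s/P_t)^{-\varepsilon\chi}k_t/\Delta_t\big]=0.$$

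**Shares.** Firms that do not reset at $t$ have revenue share $\theta_t=\alpha\Pi_t^{\varepsilon-1}$. Their labour share $\eta_t$ and the dispersion $\Delta_t$ are determined by
$$\eta_t\Delta_t=\alpha^{1-\mu}\theta_t^\mu\Delta_{t^-},\qquad (1-\eta_t)\Delta_t=(1-\alpha)^{1-\mu}(1-\theta_t)^\mu.\tag{2}$$
Jensen's inequality gives $\Delta_t\ge1$.

Let $\theta_{s,t}=\prod_{s\prec j\preceq t}\theta_j$, define $\eta_{s,t}$ likewise, and set $\theta_o=\eta_o=0$. At node $t$, cohort $s$ has revenue share $r_{ts}=(1-\theta_s)\theta_{s,t}$ and labour share $n_{ts}=(1-\eta_s)\eta_{s,t}$. Each family sums to one over $s\preceq t$, including $o$. Iterating (2) gives
$$\Delta_tn_{ts}=d_{ts}r_{ts}^\mu,\qquad N_tn_{ts}=d_{ts}(r_{ts}Y_t^\rho)^\mu/\zeta_t,\tag{3}$$
where the numbers $d_{ts}>0$ do not depend on policy.

**Pricing in terms of shares.** Define
$$U_s=\sum_{t\succeq s}\theta_{s,t}f_t,\quad V_s=\sum_{t\succeq s}\eta_{s,t}k_t,\quad R_s=(1-\theta_s)U_s,\quad S_s=(1-\eta_s)V_s.$$
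The pricing condition becomes
$$R_s=S_s\qquad\text{for all }s\ne o.\tag{4}$$
We denote the common value by $m_s$.

### 2.3. Optimal policy

**Plans.** A *plan* specifies $\theta_t\in(0,1)$ and $Y_t>0$ at each node, satisfies (4), and has $W>-\infty$. As usual, the nominal interest rate is unconstrained and is read off the Euler equation. A *Ramsey plan* maximizes $W$ among all plans.

Since $K_t$ is at least a positive constant times $Y_t^\gamma$, we have $w_t\le C-(F_t+K_t)/C$ for some constant $C$. So welfare is well defined, and $\sum_t(f_t+k_t)<\infty$ in every plan.

**Assumption.** We maintain one of two conditions.

- *Case I:* $\nu=0$. The tree and $\sigma>0$ are arbitrary.
- *Case II:* there is no uncertainty and $\sigma\ge1/\varepsilon$. The parameter $\nu\ge0$ is arbitrary.

Case I includes convex disutility of industry-specific labour, as in Benigno and Woodford (2005). Without government purchases, that model has the same welfare function and pricing condition, with $\chi$ combining the curvatures of production and disutility. Case II is the model with a common labour market.

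**Theorem.** *A Ramsey plan exists. There are constants $\lambda\in(0,1)$, $C$, and $T_0$ such that every Ramsey plan satisfies*
$$|\log\Pi_t|+\log\Delta_t\le C\lambda^{|t|}\ \text{ for all }t,\qquad |\log(Y_t/Y_t^n)|\le C\lambda^{|t|}\ \text{ for }|t|\ge T_0.\tag{5}$$
*The rate $\lambda$ depends only on $(\alpha,\varepsilon,\sigma,\chi,\nu,\Phi)$. The constants $C$ and $T_0$ depend only on these parameters and $\Delta_o$. Along every history, the index $Q_t=P_t\Delta_t^{-1/(\varepsilon\xi)}$ is nondecreasing, and $P_t$ and $Q_t$ converge to the same finite limit.*

**Finite horizons.** The proof also uses economies truncated after a date $T$. In these, an *extended plan* allows $\theta_t\in[0,1]$, and it allows $Y_t=0$ when $\sigma<1$. It must satisfy
$$\Delta_tU_t=(1-\alpha)^{1-\mu}(1-\theta_t)^{\mu-1}V_t,\tag{6}$$
which is equivalent to (4) when $\theta_t<1$. Note that $U_t=0$ exactly when $V_t=0$.

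An extended plan is *nondegenerate* if $U_t>0$ at all nodes. In that case, (6) gives $\theta_t,\eta_t<1$ and $m_t>0$.

## 3. Multipliers

We construct the multipliers and bound them. Optimality plays no role here. The section applies to every plan, at any horizon, and to every nondegenerate extended plan. All norms are supremum norms.

### 3.1. Rescaling cohorts

**The variation.** Take a bounded family $h=(h_s)$ with $h_o=0$. Multiply the output of cohort $s$ by $e^{h_s}$ at every node. Shares and aggregates become
$$r'_{ts}=\frac{r_{ts}e^{\rho h_s}}{\sum_jr_{tj}e^{\rho h_j}},\quad Y_t'=Y_t\Big(\sum_jr_{tj}e^{\rho h_j}\Big)^{1/\rho},\quad n'_{ts}=\frac{n_{ts}e^{\chi h_s}}{\sum_jn_{tj}e^{\chi h_j}},\quad N_t'=N_t\sum_jn_{tj}e^{\chi h_j}.$$
By (3), this is the allocation generated by $\theta_t'=1-r'_{tt}$ and $Y_t'$.

The changes in $\log R_s$ and $\log S_s$ are built from bounded linear maps and from logarithms of averages of exponentials. They are therefore smooth maps from $\ell^\infty$ to $\ell^\infty$. Welfare is smooth as well, because $f$ and $k$ are summable.

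**Averages.** Starting from $a_o=b_o=h_o$, define backward and forward averages of $h$:
$$a_t=\theta_ta_{t^-}+(1-\theta_t)h_t,\qquad A_s=\frac1{U_s}\sum_{t\succeq s}\theta_{s,t}f_ta_t,$$
$$b_t=\eta_tb_{t^-}+(1-\eta_t)h_t,\qquad B_s=\frac1{V_s}\sum_{t\succeq s}\eta_{s,t}k_tb_t.$$
Thus $a_t=\sum_sr_{ts}h_s$ and $b_t=\sum_sn_{ts}h_s$.

**Derivatives.** In direction $h$, the derivative of $\log R_s$ is $\rho h_s-c_1A_s$, and that of $\log S_s$ is $\chi h_s+c_2B_s$. The derivative of welfare is $\sum_t(f_ta_t-\delta k_tb_t)$. Hence
$$d\log(S/R)=\mathcal Ah:=\xi h+c_1A+c_2B,\qquad dW=\Phi\sum_sm_sh_s.\tag{7}$$
If $\tilde h$ is another such family, changing the order of summation gives
$$\sum_sm_s\tilde h_sA_s=\sum_tf_t\tilde a_ta_t,\qquad\sum_sm_s\tilde h_sB_s=\sum_tk_t\tilde b_tb_t.\tag{8}$$
So $\mathcal A$ is symmetric for the weights $m$.

### 3.2. An equation with one average

We first study an equation that involves only $A$. The same statements apply to $B$.

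**Lemma 1.** *Let $c>-\xi$, $\kappa=1+c/\xi$, and $\kappa_0=\min(1,\kappa)$. For any number $h_o$ and any bounded $e$, the equation $\xi h+cA=e$ has a unique bounded solution. It has the following properties.*

1. *$\|h\|\le C(|h_o|+\|e\|)$, where $C$ depends only on $\xi$ and $c$.*
2. *If $e=0$, then $a_t=\vartheta_ta_{t^-}$ with $0\le\vartheta_t\le1-\kappa_0(1-\theta_t)$.*
3. *Without uncertainty, $\min\{h_o,\inf e/(\xi+c)\}\le A_t\le\max\{h_o,\sup e/(\xi+c)\}$.*

*Proof.* Suppose that $h_o=0$ and $e=0$. Then (8) gives $\xi\sum m_sh_s^2+c\sum f_ta_t^2=0$. Jensen's inequality gives $\sum f_ta_t^2\le\sum m_sh_s^2$. Since $c>-\xi$, we get $h=0$, which proves uniqueness.

Now take a finite horizon and let $\bar e=e/(\xi+c)$. The equation reads $h=\kappa\bar e+(1-\kappa)A$. We show by backward induction that, given $a_{t^-}$, the equations at nodes $s\succeq t$ can be solved, with
$$A_t=\pi_ta_{t^-}+(1-\pi_t)v_t.\tag{9}$$
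Here $\pi_t\in[0,1)$, and $v_t$ is a convex combination of the values $\bar e_s$ for $s\succeq t$. Neither depends on $a_{t^-}$.

By definition, $A_t$ is a convex combination of $a_t$ and the values of $A$ at the successors of $t$. The induction hypothesis therefore gives $A_t=pa_t+(1-p)v$, where $p\in[0,1]$ and $v$ is a convex combination of later values of $\bar e$. At terminal nodes $p=1$. Substituting for $a_t$ yields
$$DA_t=p\theta_ta_{t^-}+p(1-\theta_t)\kappa\bar e_t+(1-p)v,\qquad D=p\theta_t+p(1-\theta_t)\kappa+1-p.$$
Since $D>p\theta_t$, this proves (9). Substituting back yields
$$a_t=\frac{\theta_t}{D}a_{t^-}+(1-\theta_t)\big[\kappa\bar e_t+(1-\kappa)(1-\pi_t)v_t\big].$$
Since $D\ge\theta_t+(1-\theta_t)\kappa_0$, we have $\theta_t/D\le1-\kappa_0(1-\theta_t)$. This proves part 2. It also gives, by forward induction,
$$|a_t|\le\max\{|h_o|,\ (\kappa+|1-\kappa|)\|\bar e\|/\kappa_0\}.$$
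The same bound holds for $A$, and part 1 follows.

For part 3, by symmetry and after subtracting a constant, it suffices to show that $h_o\le0$ and $e\le0$ imply $A\le0$. Suppose that $t$ is the first date with $A_t>0$. Then (9) gives $a_{t-1}>0$, so $t\ge1$. But $A_{t-1}$ is a convex combination of $a_{t-1}$ and $A_t$, so it is positive, a contradiction.

With an infinite horizon, all $f_t$ are positive, so the equation can be solved on every truncated tree. The solutions are uniformly bounded. By dominated convergence, a pointwise subsequential limit solves the infinite equation, and it inherits all three properties. ∎

### 3.3. The multiplier equation

The multipliers $\varphi$ are defined by $\varphi_o=0$ and
$$\xi\varphi_s+c_1A_s+c_2B_s=\Phi.\tag{10}$$
From now on, $a,b,A,B$ denote the averages of $\varphi$ unless stated otherwise. We write
$$\bar A=\frac{\Phi}{\xi+c_1},\qquad\varphi^*=\frac{\Phi}{\xi+c_1+c_2}.$$

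**Lemma 2.** *The operator $\mathcal A$ is invertible on $\ell^\infty$, and $\|\mathcal A^{-1}\|$ has a bound that depends only on $(\xi,c_1,c_2)$. The solution of (10) satisfies*
$$0\le A_t\le\bar A,\qquad B_t\ge0,\qquad 1-c_1A_t\ge\delta,\qquad\max(a_t,b_t)\ge0.\tag{11}$$
*In case I, also $\varphi_t\ge0$ and $a_t\ge a_{t^-}$.*

*Proof in case I.* Here $c_2=0$, so Lemma 1 gives invertibility. The family $\varphi-\varphi^*$ solves the homogeneous equation with initial value $-\varphi^*$. By part 2, $a_t$ is nondecreasing and lies in $[0,\varphi^*]=[0,\bar A]$. So $\varphi_t\ge a_{t^-}\ge0$, and (11) follows.

*Proof in case II.* Here $c_1,c_2\ge0$. Let $G_1e$ be the average $A$ obtained by solving $\xi h+c_1A=e$ with $h_o=0$. Define $G_2$ likewise for $B$ and $c_2$. By part 3 of Lemma 1, $G_i$ is a positive operator of norm at most $1/(\xi+c_i)$.

If $\mathcal Ah=e$, then the averages of $h$ satisfy
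$$A=G_1(e-c_2B),\qquad B=G_2(e-c_1A).$$
Conversely, any bounded solution of this pair gives a solution $h=(e-c_1A-c_2B)/\xi$. Substituting one equation into the other produces a contraction with modulus at most
$$g=\frac{c_1c_2}{(\xi+c_1)(\xi+c_2)}<1.$$
This proves invertibility with a uniform bound.

When $e=\Phi$, the two maps preserve the bounds $0\le A\le\Phi/(\xi+c_1)$ and $0\le B\le\Phi/(\xi+c_2)$. The fixed point therefore satisfies them, which gives the first three claims in (11).

Finally, suppose that $t$ is the first date with $a_t<0$ and $b_t<0$. One of the two has just turned negative, so $\varphi_t<0$. Since $a_t<0\le A_t$, the date is not terminal and $A_{t+1}\ge A_t$. Likewise $B_{t+1}\ge B_t$. By (10), $\varphi_{t+1}\le\varphi_t<0$, so $a_{t+1}$ and $b_{t+1}$ are negative. Repeating the argument gives $a_j<0$ for all $j\ge t$, which contradicts $A_t\ge0$. ∎

The multipliers forget their initial value whenever old cohorts lose revenue and labour share at a uniform rate.

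**Lemma 3.** *If $\theta_t,\eta_t\le\bar\theta<1$ at all nodes, then $\varphi_t,a_t,b_t$ are within $C\lambda^{|t|}$ of $\varphi^*$. The constants $C$ and $\lambda<1$ depend only on $(\xi,c_1,c_2,\bar\theta)$.*

*Proof.* Let hats denote deviations from $\varphi^*$, so that $\xi\hat\varphi+c_1\hat A+c_2\hat B=0$.

In case I, part 2 of Lemma 1 gives geometric decay of $\hat a$. The decay passes to $\hat A$, then to $\hat\varphi$, and then to $\hat b$ through its recursion.

In case II, let $A_j^*=\sup_{t\ge j}|\hat A_t|$ and $B_j^*=\sup_{t\ge j}|\hat B_t|$. Both are at most
$$E_j=\sup_{t\ge j-1}\max(|\hat a_t|,|\hat b_t|).$$
Empty suprema are zero. Apply Lemma 1 on the dates $t\ge j$, treating the initial value by part 2 and the forcing term by part 3. For every integer $l\ge1$,
$$A^*_{j+l}\le\bar\theta^lE_j+\frac{c_2}{\xi+c_1}B_j^*,\qquad B^*_{j+l}\le\bar\theta^lE_j+\frac{c_1}{\xi+c_2}A_j^*.$$
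Hence $A^*_{j+2l}\le C\bar\theta^lE_j+gA_j^*$, and similarly for $B^*$. Iterating $l$ times shows that $|\hat\varphi_t|\le C(\bar\theta^l+g^l)E_j$ for $t\ge j+2l^2$. The recursions for $a$ and $b$ then give
$$E_{j+2l^2+l}\le C(\bar\theta^l+g^l)E_j.$$
Choose $l$ so that the factor is at most $1/2$. Since Lemma 2 bounds $E_0$, the claim follows. ∎

### 3.4. Welfare effect of a perturbation

**Envelope formula.** Perturb the allocation or the weights $q$ with a scalar $\iota$. Suppose that $W$ and $\log(R/S)$ are continuously differentiable in $(\iota,h)$, possibly one-sidedly in $\iota$. By Lemma 2 and the implicit function theorem, a rescaling $h(\iota)$ restores (4), and $\mathcal Ah'=\partial_\iota\log(R/S)$.

By (7), (8), and (10), the rescaling changes welfare at the rate
$$\Phi\sum_sm_sh'_s=\sum_sm_s\varphi_s(\mathcal Ah')_s=\sum_s\varphi_s\,\partial_\iota(R_s-S_s).$$
The total effect is therefore
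$$\frac{dW}{d\iota}=\frac{\partial\mathcal L}{\partial\iota},\qquad\mathcal L=\sum_t\big[q_tw_t+f_ta_t-k_tb_t\big],\tag{12}$$
where the partial derivative holds $\varphi$ fixed.

**Sums over a subtree.** For $t\succeq j$, we have $1=\theta_j\theta_{j,t}+\sum_{j\preceq s\preceq t}r_{ts}$ and $a_t=\theta_j\theta_{j,t}a_{j^-}+\sum_{j\preceq s\preceq t}r_{ts}\varphi_s$. It follows that
$$\begin{aligned}\sum_{t\succeq j}f_t&=\theta_jU_j+\sum_{s\succeq j}m_s,\\ \sum_{t\succeq j}f_ta_t&=\theta_jU_jA_j+\sum_{s\succeq j}m_sA_s=\theta_jU_ja_{j^-}+\sum_{s\succeq j}m_s\varphi_s.\end{aligned}\tag{13}$$
The same identities hold for $(k,b,B,\eta,V)$.

## 4. Price stability

We now prove (5) for any optimal plan, at a finite or infinite horizon. The constants are independent of the horizon, the weights $q$, and productivity.

### 4.1. Optimality conditions

**Output.** Vary $\log Y_t$ at a single node. Equation (12) gives
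$$f_tL_t=k_tM_t,\qquad L_t=1+(1-\sigma)a_t,\qquad M_t=\delta+\gamma b_t.\tag{14}$$
So $L_t$ and $M_t$ have the same sign.

**Positivity.** Both are positive. If $\sigma\le1$, this follows from $\max(a_t,b_t)\ge0$.

If $\sigma>1$, note that $L_o,M_o>0$, and consider the first node on a history with $L_t,M_t\le0$. Then $a_t>\max(0,a_{t^-})$, which requires $\varphi_t>0$. Also $b_t<\min(0,b_{t^-})$, which requires $\varphi_t<0$. So no such node exists. In particular, $b_t>-\delta/\gamma$ everywhere.

**Inflation.** Define
$$X_t=1-c_1A_t+\rho a_{t^-},\qquad Z_t=\delta+c_2B_t+\chi b_{t^-}.$$
Sum (14) over the subtree at $t$, using (13), $1-\sigma=\rho-c_1$, and $\gamma=\chi+c_2$. The terms in $m_s$ cancel by (10), which leaves $\theta_tU_tX_t=\eta_tV_tZ_t$.

If $c_2>0$, then $Z_t\ge\delta c_2/\gamma$. If $c_2=0$, then $b\ge0$ and $Z_t\ge\delta$. The same bounds apply to $\delta+c_2B_t+\chi b_t$. Using (4), we obtain
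$$z_t:=\frac{\eta_t(1-\theta_t)}{\theta_t(1-\eta_t)}=\frac{X_t}{Z_t}.\tag{15}$$
The differences $z_t-1$, $\eta_t-\theta_t$, $V_t-U_t$, and $X_t-Z_t$ all have the same sign.

### 4.2. Uniform bounds

**Ordering of the averages.** We show by induction that $a_t\ge b_t$. This holds at $o$. Suppose that it holds at $t^-$, and let $x=\varphi_t-a_{t^-}$ and $y=\varphi_t-b_{t^-}$, so that $x\le y$. Since $a_t=\varphi_t-\theta_tx$ and $b_t=\varphi_t-\eta_ty$, we need $\theta_tx\le\eta_ty$. By (10),
$$X_t+\rho x=Z_t+\chi y=:\Lambda.\tag{16}$$
There are four cases.

- If $x\le0\le y$, the claim is immediate.
- If $x>0$, then (16) gives $X_t>Z_t$. So $\eta_t>\theta_t$, and the claim follows.
- If $y<0$ and $\eta_t\le\theta_t$, then $\theta_tx\le\theta_ty\le\eta_ty$.
- If $y<0$ and $\eta_t>\theta_t$, add $m_t\Lambda$ to both sides of $\theta_tU_tX_t=\eta_tV_tZ_t$. This gives $U_t(\Lambda-\rho\theta_tx)=V_t(\Lambda-\chi\eta_ty)$. The last bracket equals $\delta+c_2B_t+\chi b_t>0$, and $V_t>U_t$. Hence $\rho\theta_tx<\chi\eta_ty<\rho\eta_ty$.

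Therefore $a_t>-\delta/\gamma$, and (11) gives $X_t\ge\delta(1-\rho/\gamma)>0$. Lemma 2 bounds $X_t$ and $Z_t$ from above. So $z_t$ stays in a compact interval $I\subset(0,\infty)$ that contains 1 and depends only on the parameters.

**Shares.** Let $\omega_t=\theta_t/(1-\theta_t)$ and $H_t=\Delta_t^{-1/(\mu-1)}\in(0,1]$. Then $\eta_t/(1-\eta_t)=z_t\omega_t$, and (2) becomes
$$\omega_t=\frac{\alpha}{1-\alpha}z_t^{1/(\mu-1)}H_{t^-},\qquad H_t=(1-\alpha)\frac{(1+\omega_t)^{\mu/(\mu-1)}}{(1+z_t\omega_t)^{1/(\mu-1)}}.\tag{17}$$
Both $\omega_t$ and $z_t\omega_t$ are bounded. So $\theta_t,\eta_t\le\bar\theta<1$, where $\bar\theta$ does not depend on $\Delta_o$.

### 4.3. Convergence

**Dispersion and inflation.** Lemma 3 now applies. With (15) and (16), it gives $|z_t-1|\le C\lambda^{|t|}$.

Equation (17) makes $H_t$ a smooth positive function of $(z_t,H_{t^-})$ on the compact set $I\times[0,1]$. At $z_t=1$, this function equals $1-\alpha+\alpha H_{t^-}$. Thus $H_t$ is bounded away from zero, and
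$$0\le1-H_t\le\alpha(1-H_{t^-})+C\lambda^{|t|}.$$
After increasing $\lambda<1$ if needed, we get $\log\Delta_t\le C\lambda^{|t|}$. The first equation in (17) then gives $|\log(\theta_t/\alpha)|\le C\lambda^{|t|}$. Since $\theta_t=\alpha\Pi_t^{\varepsilon-1}$, the first bound in (5) follows. It is summable, so $\log P_t$ and $\log Q_t$ converge to the same finite limit.

**Output.** By Lemma 3, $L_t$ and $M_t$ converge geometrically to the common value
$$1+(1-\sigma)\varphi^*=\delta+\gamma\varphi^*>0.$$
Since $K_t/F_t=L_t/M_t$, equation (1) gives the second bound in (5).

### 4.4. Path of the price level

By (2), $(Q_t/Q_{t^-})^{\varepsilon\xi}=\eta_t/\theta_t$. So it remains to show that $z_t\ge1$ in a Ramsey plan.

**Case I.** Lemma 2 and the ordering give $0\le x\le y$. Then (16) gives $X_t\ge Z_t$.

**Case II.** By (13), $D_t:=V_t-U_t=\sum_{j\ge t}(k_j-f_j)$, which tends to zero. Let $J_t=L_t-M_t$, which has the sign of $k_t-f_t$.

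Suppose that $t$ is the first date with $D_t<0$. Then $J_{t-1}\ge0$: either $t=0$ and $J_o=\Phi$, or $k_{t-1}-f_{t-1}=D_{t-1}-D_t>0$.

Since $D_t<0$, we have $\eta_t<\theta_t$ and $\chi y<\rho x$. Together with $x\le y$, this forces $x\le y<0$. Using $1-\sigma\le\rho$ and $\gamma\ge\chi$, we find
$$J_t-J_{t-1}=(1-\sigma)(1-\theta_t)x-\gamma(1-\eta_t)y\ge(1-\eta_t)(\rho x-\chi y)>0.$$
So $J_t>0$ and $D_{t+1}<D_t$. The argument repeats at every later date, which contradicts $D_t\to0$.

## 5. Existence

We first show that finite-horizon optima exist and are interior. We then show that no infinite-horizon plan does better than their limit. In this section, constants may also depend on $\Delta_o$ and on the bounds on productivity.

### 5.1. Finite horizons

**A feasible plan.** Set $z_t=1$ in (17) and choose $Y_t$ so that $K_t=F_t$. Then $\theta=\eta$ and $U=V$, so (4) holds at any horizon. In this plan $\Delta_t\le\Delta_o$, and flow utility is bounded.

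**A maximum.** At horizon $T$, the extended plans that do at least as well form a compact set. Indeed, (6) is a closed condition, and flow utility is bounded above. Flow utility tends to $-\infty$ as $Y_t\to\infty$, and also as $Y_t\to0$ if $\sigma\ge1$.

So a best extended plan exists. Its welfare $W_T$ is bounded below uniformly in $T$. We now exclude each boundary case.

**Nondegeneracy.** Suppose that $U_t=0$ somewhere, which requires $\sigma<1$. Take such a node with the latest date. Then $Y_t=0$, and every successor $j$ has $\theta_j=\eta_j=0$.

Reset $\theta_t=0$ and choose $Y_t>0$ with $K_t=F_t$. Equation (6) holds at $t$. Later nodes are unaffected because $\theta_j=0$. Earlier nodes are unaffected because $\theta_tU_t$ and $\eta_tV_t$ remain zero. Flow utility at $t$ rises from zero to $F_t[1/(1-\sigma)-\delta/\gamma]>0$, a contradiction. So the maximizer is nondegenerate, and section 3 applies.

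**Positive shares for old cohorts.** Suppose that $\theta_j=0$. At each $t\succeq j$, give each cohort $s\prec j$ the unnormalized revenue share $\iota\theta_{j,t}r_{j^-s}$, with $\iota\ge0$. Divide all shares at $t$ by $1+\iota\theta_{j,t}$, and multiply $Y_t^\rho$ by the same factor. The new shares still have the required product form.

By (3), the labour of cohorts $s\succeq j$ is unchanged, and that of older cohorts is proportional to $\iota^\mu$. Since $\mu>1$, the perturbation is continuously differentiable, and the labour terms in $\mathcal L$ have zero derivative at $\iota=0$. Equation (12) gives
$$\frac{dW}{d\iota}=\sum_{t\succeq j}\theta_{j,t}f_t\Big[\frac{1+(1-\sigma)a_t}{\rho}+a_{j^-}-a_t\Big]=\frac{U_j}{\rho}\big(1-c_1A_j+\rho a_{j^-}\big).$$
We have $a_{j^-}\ge0$. This is clear in case I and when $j$ is the root. Otherwise, $\theta_j=0$ implies $a_{j-1}=A_{j-1}\ge0$. By (11), the derivative is positive, a contradiction.

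**Positive output.** Only $\sigma<1$ needs attention. At nodes with $Y_t>0$, equation (14) holds, and (11) gives $L_t>0$.

At a node with $Y_t=0$, set $F_t=\iota\ge0$. Then $K_t$ is proportional to $\iota^{\gamma/(1-\sigma)}$, and the exponent exceeds one. So (12) gives $dW/d\iota=q_tL_t/(1-\sigma)$, and optimality requires $L_t\le0$. In case I this is impossible, because $a_t\ge0$.

In case II, take the first date with $Y_t=0$. Then $L_{t-1}>0\ge L_t$, so $1+(1-\sigma)\varphi_t\le0$. Since $f_t=k_t=0$ and $U_t>0$, the date is not terminal, $A_{t+1}=A_t$, and $B_{t+1}=B_t$. Thus $\varphi_{t+1}=\varphi_t$, which gives $L_{t+1}\le0$ and so $Y_{t+1}=0$. Repeating the argument leads to $Y_T=0$, which contradicts $U_T>0$.

The maximizer is therefore a plan, and it satisfies (5).

### 5.2. Truncating a plan

**Lemma 4.** *Let $\bar q_T=\sum_{|t|>T}q_t$. There is a constant $C$ such that every infinite-horizon plan has $W\le W_T+C\bar q_T$ for all $T$.*

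*Proof.* We first note that, for some $C$,
$$w_t+\bar AF_t\le C-(F_t+K_t)/C.\tag{18}$$
If $\sigma>1$, this holds because $\bar A=\Phi/(\sigma+\chi-1)<1/(\sigma-1)$. If $\sigma\le1$, it holds because $K_t$ is at least a positive constant times $Y_t^\gamma$, and $\gamma>1-\sigma$.

Multiply all weights after date $T$ by $\iota\in(0,1]$. Starting from the given plan at $\iota=1$, rescale cohorts so as to maintain (4). We have $\|\partial_\iota\log(R/S)\|\le1/\iota$. Rescalings compose additively, and Lemma 2 holds at every plan and for all weights. So $\|h'(\iota)\|\le C/\iota$ along the whole path. The path therefore has a limit in $\ell^\infty$ at any positive endpoint, and the implicit function theorem extends it to all of $(0,1]$.

Let $W(\iota)$ be welfare along the path under the modified weights. Let $\Gamma(\iota)=\sum_{|t|>T}q_t(F_t+K_t)$. By (11) and (13), on each subtree $\sum f_ta_t\le\bar A\sum f_t$ and $\sum k_tb_t\ge0$. Equations (12) and (18) then give
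$$W'(\iota)=\sum_{|t|>T}q_t(w_t+F_ta_t-K_tb_t)\le C\bar q_T-\Gamma(\iota)/C.$$

This inequality has two consequences. First, $W(\iota)\ge W(1)-C\bar q_T$. Since flow utility is bounded above, the part of $W(\iota)$ earned up to date $T$ is also at least $W(1)-C\bar q_T$, for a larger $C$.

Second, $\int_0^1\Gamma<\infty$, because $W(\iota)$ is bounded above. Hence $\iota\Gamma(\iota)\to0$ along some sequence $\iota\to0$.

Along this sequence, the allocations up to date $T$ stay in a compact set. Later dates contribute at most $\iota\Gamma(\iota)$ to each $U_t$ and $V_t$. So any limit point satisfies (6) at horizon $T$. It is an extended plan with welfare at least $W(1)-C\bar q_T$. ∎

### 5.3. Infinite horizon

Take an optimal plan for each horizon $T$. By section 4, the shares $\theta_t$ lie in a fixed compact subset of $(0,1)$, and dispersion is uniformly bounded. By (5), output lies in a fixed compact subset of $(0,\infty)$ from date $T_0$ onward.

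Finitely many nodes precede $T_0$. At these nodes, the lower bound on $W_T$ bounds output from above, and also away from zero if $\sigma\ge1$. If $\sigma<1$, then $a_t>-\delta/\gamma\ge-1$ gives $L_t\ge\sigma$. Since $M_t$ is bounded, (14) and (1) again bound output away from zero.

A diagonal subsequence therefore converges at every node. The variables $F_t$, $K_t$, and $w_t$ are uniformly bounded, and $q$ is summable. By dominated convergence, the limit satisfies (4), and its welfare is the limit of $W_T$ along the subsequence. By Lemma 4, no plan does better. The limit is a Ramsey plan, which completes the proof of the theorem. ∎

## 6. Conclusion

The zero-inflation steady state attracts every optimal plan in the economies studied here. We close by comparing this result with earlier ones and listing what remains open.

### 6.1. Comparison with earlier results

**Efficient steady state.** When $\Phi=0$, the multipliers vanish. Then $z_t=1$ and $Q_t$ is constant. With $\chi=1$, this is Yun's (2005) rule $\Pi_t=\Delta_t/\Delta_{t^-}$. Equation (15) extends that rule to any distortion.

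**Distorted steady state.** The linear-quadratic approach describes policy near the steady state and under small shocks. The theorem needs neither restriction. It also shows that the cumulative inflation caused by the initial absence of promises is finite, with a bound that is independent of the planner's patience.

**Random policy.** In case I, the tree may include public signals that have no effect on preferences or technology. Conditioning policy on such signals does not prevent convergence to price stability.

### 6.2. Possible extensions

**Common labour market.** When $\nu>0$, the theorem covers neither uncertainty nor $\sigma<1/\varepsilon$. Our maximum principle uses the absence of branching, and our sign bounds use $c_1\ge0$.

**Uniqueness.** All Ramsey plans obey the same bounds, but we have not shown that there is only one.

**Other trade-offs.** The model has no money demand, government purchases, markup shocks, or lower bound on the interest rate. These features can make departures from price stability optimal, and they require a separate analysis.
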